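\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}

\title{An Intersection-Weighted Complete Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a complete intersection theorem in which different sets obey different intersection thresholds. For families with thresholds $t_1,\dots,t_q$ of one parity and cross-thresholds $(t_i+t_j)/2$, every positively weighted sum of the sizes is maximized by Frankl families with a common center. As a consequence, for every nonnegative nondecreasing weight and all $n>2k-t$, a Frankl family maximizes the intersection-weighted sum among maximal $t$-intersecting families of $k$-sets. We also treat the equality cases and extend Hilton's theorem. The argument uses no binomial estimates, and it includes a short proof of the Ahlswede--Khachatrian theorem.
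\end{abstract}

\maketitle

\section{Introduction}

Families $\A$ and $\B$ of subsets of $[n]$ are \emph{cross-$t$-intersecting} if each member of $\A$ shares at least $t$ points with each member of $\B$. A family is \emph{$t$-intersecting} if it is cross-$t$-intersecting with itself. For $M\subseteq[n]$ put
\[
\K_M(k,t):=\left\{A\in\binom{[n]}{k}:|A\cap M|\ge\frac{|M|+t}{2}\right\},
\]
and write $\K_m$ for $\K_{[m]}$. When $|M|=t+2r$, this is the \emph{Frankl family} with center $M$. For $r=0$ it is a $t$-star.

Erd\H{o}s, Ko, and Rado~\cite{EKR} showed that $t$-stars are the largest $t$-intersecting subfamilies of $\binom{[n]}{k}$ when $n$ is large, and the exact range was found by Frankl~\cite{Frankl} and Wilson~\cite{Wilson}. The complete intersection theorem of Ahlswede and Khachatrian~\cite{AK} says that some Frankl family is largest whenever $n>2k-t$. For smaller $n$, any two $k$-sets share $t$ points.

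Tompkins~\cite{Tompkins} recently proposed a localized form of this problem, in the sense of~\cite{MT}. For $A\in\F\subseteq\binom{[n]}{k}$ and a weight function $w$, let
\[
i_{\F}(A):=\min_{B\in\F}|A\cap B|,
\qquad
\Phi_w(\F):=\sum_{A\in\F}w(i_{\F}(A)).
\]
For $w(s)=\binom{n-s}{k-s}^{-1}$ he proved that stars maximize $\Phi_w$ when $n\ge k^2/4+5k+O(1)$. He also showed that Frankl families overtake them when $n$ is slightly smaller. This raises the question of whether the complete intersection theorem itself has a weighted form.

Our first result gives such a form, for every monotone weight and in the whole Ahlswede--Khachatrian range. A $t$-intersecting subfamily of $\binom{[n]}{k}$ is \emph{maximal} if it is not properly contained in another one.

\begin{theorem}\label{thm:weighted}
Let $1\le t\le k$ and $n>2k-t$, and let $0\le w(t)\le w(t+1)\le\dots\le w(k)$. The largest value of $\Phi_w(\F)$ over all maximal $t$-intersecting families $\F\subseteq\binom{[n]}{k}$ is
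\[
\max_{0\le r\le k-t}\Phi_w\bigl(\K_{t+2r}(k,t)\bigr)
=
\max_{0\le r\le k-t}\ \sum_{a=0}^{r}w(t+a)\binom{t+2r}{r-a}\binom{n-t-2r}{k-t-r-a}.
\]
If $w(t)>0$ and $n>2k-t+1$, then only Frankl families attain this value.
\end{theorem}

The case of constant $w$ is the complete intersection theorem. Unlike the theorem of Tompkins, Theorem~\ref{thm:weighted} does not cover arbitrary families; we return to this in Section~\ref{sec:sharpness}.

Theorem~\ref{thm:weighted} follows from our main result, in which both the sizes of the sets and their thresholds may vary. Fix integers $k_1,\dots,k_q$ and $t_1,\dots,t_q$ with
\begin{equation}\label{eq:param}
1\le t_i\le k_i,\qquad n>2k_i-t_i,\qquad t_i\equiv t_1\pmod 2\qquad(1\le i\le q),
\end{equation}
and put $R:=\{m\in[n]:m\equiv t_1\pmod 2\}$. We call families $\A_i\subseteq\binom{[n]}{k_i}$, $1\le i\le q$, \emph{compatible} if
\[
|A\cap B|\ge\frac{t_i+t_j}{2}\qquad(A\in\A_i,\ B\in\A_j)
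\]
for all $i$ and $j$, including $i=j$. For any one set $M$, the families $\K_M(k_i,t_i)$ are compatible, because $|A\cap B|\ge|A\cap M|+|B\cap M|-|M|$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:param}, and let $\A_1,\dots,\A_q$ be compatible. Then there is a probability distribution $(p_m)_{m\in R}$ such that
\begin{equation}\label{eq:mixture}
|\A_i|\le\sum_{m\in R}p_m\,|\K_m(k_i,t_i)|\qquad\text{for all }i.
\end{equation}
Consequently, for all $c_1,\dots,c_q\ge0$,
\begin{equation}\label{eq:main}
\sum_{i=1}^q c_i|\A_i|\le\Lambda:=\max_{m\in R}\sum_{i=1}^q c_i\,|\K_m(k_i,t_i)|.
\end{equation}
Suppose that $c_i>0$ and $n>2k_i-t_i+1$ for all $i$. Then equality holds in \eqref{eq:main} exactly when there is a set $M$, whose size attains the maximum, with $\A_i=\K_M(k_i,t_i)$ for all $i$.
\end{theorem}

The point of Theorem~\ref{thm:main} is that one center serves all $q$ families, although each family on its own may prefer a center of a different size.

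Weighted versions of the complete intersection theorem with a single threshold were developed by Bey and Engel~\cite{BE} and by Filmus~\cite{Filmus}. Gu and Wu~\cite{GW} recently proved a conjecture of Ahlswede, Bey, Engel, and Khachatrian~\cite{ABEK} on $t$-intersecting families of sets of size at most $k<(n+t)/2$. Their bound is the case of \eqref{eq:main} in which all $t_i=t$ and all $c_i=1$. Kupavskii and Shubin~\cite{KS} gave a short proof of the complete intersection theorem that also covers multiple intersections; see also Ma~\cite{Ma}.

The usual route to such results moves a family towards the best Frankl family, and it relies on the weights of the Frankl families forming a unimodal sequence. In our setting this sequence need not be unimodal, and our proof of \eqref{eq:mixture} never compares two Frankl families. We represent sets as lattice paths, following Frankl~\cite{Frankl,FranklShift}. A random exchange then simplifies the families without changing their expected sizes. This exchange is a two-coordinate relative of the pushing--pulling operation of Ahlswede and Khachatrian~\cite{AK-push}. The Helly property of intervals selects the center, and the reflection principle finishes the proof.

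Hilton~\cite{Hilton} determined the largest total size of $c$ pairwise cross-$1$-intersecting families of $k$-sets. By the work of Borg~\cite{Borg} and of Wang and Zhang~\cite{WZ}, the answer for cross-$t$-intersecting families is the larger of $\binom nk$ and $c$ times the Ahlswede--Khachatrian bound. Tompkins~\cite{Tompkins} gave each family its own threshold and imposed on each pair the larger of the two, for $n$ at least quadratic in $k$. When the average of the two is imposed, we need no assumption on $n$ beyond \eqref{eq:param}.

\begin{theorem}\label{thm:hilton}
Assume \eqref{eq:param}, and let $c_1,\dots,c_q$ be positive integers. Let $\F_{i,j}\subseteq\binom{[n]}{k_i}$ for $1\le i\le q$ and $1\le j\le c_i$. Suppose that $\F_{i,j}$ and $\F_{i',j'}$ are cross-$\frac{t_i+t_{i'}}2$-intersecting whenever $(i,j)\ne(i',j')$. Let $m$ attain the maximum $\Lambda$ in \eqref{eq:main}, and suppose that no $\K_m(k_i,t_i)$ is empty. Then
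\[
\sum_{i=1}^q\sum_{j=1}^{c_i}|\F_{i,j}|\le\gamma\Lambda,
\qquad\text{where}\qquad
\gamma:=\max\left\{1,\ \max_i\frac{\binom{n}{k_i}}{c_i\,|\K_m(k_i,t_i)|}\right\}.
\]
\end{theorem}

When $\gamma=1$, the choice $\F_{i,j}=\K_m(k_i,t_i)$ attains this bound. The case $q=1$ gives the results of Hilton, Borg, and Wang and Zhang quoted above.

Section~\ref{sec:prelim} translates the problem into one about paths. Section~\ref{sec:bound} proves the bound in Theorem~\ref{thm:main}, and Section~\ref{sec:equality} treats equality. We deduce Theorem~\ref{thm:weighted} in Section~\ref{sec:weighted}, discuss the hypotheses in Section~\ref{sec:sharpness}, and prove Theorem~\ref{thm:hilton} in Section~\ref{sec:hilton}.

\section{Preliminaries}\label{sec:prelim}

For $u<v$, the \emph{shift} $S_{uv}$ acts on a family as follows. Each member $A$ with $v\in A$ and $u\notin A$ is replaced by $(A\setminus\{v\})\cup\{u\}$, unless that set is already present. A family fixed by all shifts is \emph{shifted}. We use the following standard facts~\cite{EKR,FranklShift}. A shift preserves the size of a family. Applying the same shift to two cross-$s$-intersecting families leaves them cross-$s$-intersecting. Finitely many simultaneous shifts make any finite collection of families shifted.

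The next lemma is due to Frankl (see~\cite{FranklShift}). We include its proof.

\begin{lemma}\label{lem:frankl}
Let $s\ge1$, and let $\A$ and $\B$ be shifted and cross-$s$-intersecting. For all $A\in\A$ and $B\in\B$ there is an $x\in[n]$ with
\[
|A\cap[x]|+|B\cap[x]|-x\ge s.
\]
\end{lemma}

\begin{proof}
Write $d(x)$ for the left-hand side, and take a counterexample with $|A\cap B|$ minimal. Let $y:=\max(A\cap B)$. If $[y]\subseteq A\cup B$, then $d(y)=|A\cap B|\ge s$. So there is a largest $z<y$ outside $A\cup B$, and $d(x)\le d(y)-1\le s-2$ for $z\le x<y$. Replacing $y$ by $z$ in $A$ gives another member of $\A$. This raises $d(x)$ by one for $z\le x<y$ and changes no other value. We obtain a counterexample with smaller intersection, a contradiction.
\end{proof}

Assume \eqref{eq:param}. To an index $i$ and a set $A\in\binom{[n]}{k_i}$ we associate the \emph{path}
\[
h(x):=2|A\cap[x]|-x-t_i+1\qquad(0\le x\le n).
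\]
The set $\Omega_i$ of these paths consists of all sequences with steps $\pm1$ and endpoints
\begin{equation}\label{eq:ends}
h(0)=1-t_i\le0,\qquad h(n)=2k_i-t_i+1-n\le0.
\end{equation}
Let $\Omega$ be the disjoint union of $\Omega_1,\dots,\Omega_q$. For every $h\in\Omega$, the value $h(x)$ is odd exactly when $x\equiv t_1\pmod 2$. In particular, the sum of two paths is even everywhere. Inequalities between paths are meant pointwise.

For $h\in\Omega$ and $m\in R$, put
\[
\sigma(h):=\{x\in R:h(x)>0\},\qquad X_m:=\{h\in\Omega:h(m)>0\}.
\]
Thus $X_m\cap\Omega_i$ corresponds to $\K_m(k_i,t_i)$. A \emph{cell} is a set of the form $\{h\in\Omega_i:\sigma(h)=T\}$ with $T\subseteq R$.

We call $P\subseteq\Omega$ \emph{linked} if for all $g,h\in P$, not necessarily distinct, there is an $x$ with $g(x)+h(x)\ge2$. Equivalently, no $g,h\in P$ satisfy $g+h\le0$. If $g\in\Omega_i$ and $h\in\Omega_j$ come from $A$ and $B$, then
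\[
g(x)+h(x)=2\left(|A\cap[x]|+|B\cap[x]|-x-\frac{t_i+t_j}{2}\right)+2.
\]
By Lemma~\ref{lem:frankl}, the paths of shifted compatible families therefore form a linked set.

\section{Proof of the main bound}\label{sec:bound}

A path $h$ has a \emph{peak} at $x\in[n-1]$ with \emph{base} $b$ if
\[
h(x-1)=h(x+1)=b,\qquad h(x)=b+1.
\]
We \emph{lower} the peak by changing $h(x)$ to $b-1$. The new path lies in the same $\Omega_i$, and we denote it by $h^\vee$ when $x$ is understood.

If $b\ne0$, then $h$ and $h^\vee$ lie in the same cell. This is clear when $x\notin R$. When $x\in R$, the base is even and nonzero, so $b+1$ and $b-1$ have the same sign.

\begin{lemma}\label{lem:exchange}
Let $P$ be linked and let $x\in[n-1]$. Among the paths $h\in P$ that have a peak at $x$ with $h^\vee\notin P$, let $U^+$ consist of those with positive base and $U^-$ of those with negative base. Then
\[
P^+:=(P\setminus U^-)\cup\{h^\vee:h\in U^+\}
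\qquad\text{and}\qquad
P^-:=(P\setminus U^+)\cup\{h^\vee:h\in U^-\}
\]
are both linked.
\end{lemma}

\begin{proof}
Suppose that $P^+$ is not linked. Then $g^\vee+f\le0$ for some $g\in U^+$ and $f\in P^+$. Let $b$ be the base of $g$ at $x$. If $f\in P$, put $h:=f$. Otherwise let $h\in U^+$ be the path with $h^\vee=f$.

In both cases $g,h\in P$, and $g+h\le0$ away from $x$. Hence $g(x)+h(x)\ge2$. This gives
\[
h(x)\ge1-b,\qquad h(x-1)\le-b,\qquad h(x+1)\le-b,
\]
so $h$ has a peak at $x$ with base $-b$. Therefore $h\notin U^+$, which means that $h=f\in P\setminus U^-$. By the definition of $U^-$, it follows that $h^\vee\in P$. But
\[
g+h^\vee=g^\vee+h\le0,
\]
although $P$ is linked. The proof for $P^-$ is the same, with $U^+$ and $U^-$ interchanged.
\end{proof}

Call $Q\subseteq\Omega$ \emph{reduced} if it is closed under lowering peaks with nonzero base.

\begin{proposition}\label{prop:reduce}
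For every linked set $P$ there is a random reduced linked set $Q$ such that
\[
\E\,|Q\cap C|=|P\cap C|\qquad\text{for every cell }C.
\]
\end{proposition}

\begin{proof}
If $P$ is not reduced, take the least $x$ with $U^+\cup U^-\ne\varnothing$, and replace $P$ by $P^+$ or $P^-$ according to a fair coin. Repeat this until the set is reduced. By Lemma~\ref{lem:exchange}, it stays linked.

Each path in $U^+\cup U^-$ is deleted in one outcome, and in the other it is joined by a new path from the same cell. Hence
\begin{equation}\label{eq:martingale}
|P^+\cap C|+|P^-\cap C|=2|P\cap C|.
\end{equation}
In the same way, the quantity $\alpha(P):=\sum_{h\in P}\sum_{y=0}^n h(y)$ satisfies
\[
\alpha(P^+)+\alpha(P^-)=2\alpha(P)-2|U^+\cup U^-|.
\]
So every step decreases $\alpha$ by at least one in expectation. Since $\alpha$ is bounded on the subsets of $\Omega$, the expected number of steps is finite, and the process stops with probability one. Let $Q$ be the final set. By \eqref{eq:martingale}, the number of paths in $C$ is a bounded martingale, which proves the claim.
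\end{proof}

\begin{lemma}\label{lem:common}
If $Q$ is reduced and linked, then $\sigma(g)\cap\sigma(h)\ne\varnothing$ for all $g,h\in Q$.
\end{lemma}

\begin{proof}
If the maximum of $g$ is at least $2$, then by \eqref{eq:ends} it is attained at a peak with positive base. Lowering this peak gives another member of $Q$. By repeating this we find $g'\in Q$ with $g'\le g$ and $g'\le1$. Choose $h'$ for $h$ in the same way. Some $x$ satisfies $g'(x)+h'(x)\ge2$, and so $g'(x)=h'(x)=1$. This $x$ lies in $\sigma(g)\cap\sigma(h)$.
\end{proof}

If a path $h$ has a zero, let $h^*$ be the path that equals $-h$ between the first and last zeros of $h$ and equals $h$ elsewhere. The map $h\mapsto h^*$ is an involution, and it preserves the index $i$. By \eqref{eq:ends}, the path $h$ is negative before its first zero and after its last zero. Hence
\begin{equation}\label{eq:reflect}
h+h^*\le0.
\end{equation}

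\begin{lemma}\label{lem:reflect}
If $Q$ is reduced and linked, then there is an $m\in R$ such that $h\mapsto h^*$ maps $Q\setminus X_m$ injectively into $X_m\setminus Q$. In particular, $|Q\cap\Omega_i|\le|X_m\cap\Omega_i|$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $Q\ne\varnothing$. Put
\[
m:=\max_{g\in Q}\,\min\sigma(g).
\]
By Lemma~\ref{lem:common}, every $h\in Q$ satisfies $\min\sigma(h)\le m\le\max\sigma(h)$.

Let $h\in Q\setminus X_m$. Since $h(m)$ is odd, it is negative. The path $h$ takes a positive value on each side of $m$, so it also has a zero on each side. Therefore $h^*(m)=-h(m)>0$. Finally, $h^*\notin Q$ by \eqref{eq:reflect}.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}]
We may assume that all the $\A_i$ are shifted, so that their paths form a linked set $P$. Take $Q$ from Proposition~\ref{prop:reduce}, and let $m$ be the random element of $R$ that Lemma~\ref{lem:reflect} assigns to $Q$. Each $\Omega_i$ is a disjoint union of cells, so
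\[
|\A_i|=\E\,|Q\cap\Omega_i|\le\E\,|\K_m(k_i,t_i)|.
\]
This is \eqref{eq:mixture}. Multiplying by $c_i$ and summing gives \eqref{eq:main}.
\end{proof}

\section{The equality cases}\label{sec:equality}

Throughout this section, $c_i>0$ and $n>2k_i-t_i+1$ for all $i$. Thus every path has $h(n)<0$. Write $c(P):=\sum_ic_i|P\cap\Omega_i|$, and call $m\in R$ \emph{optimal} if $c(X_m)=\Lambda$. Since $X_{t_1}\ne\varnothing$, we have $\Lambda>0$.

\begin{lemma}\label{lem:lowest}
Let $m$ be optimal. Then there is an index $i$ such that $X_m\cap\Omega_i\ne\varnothing$ and either $t_i\ge2$ or $m=1$. Moreover, some path $\ell$ satisfies $\sigma(\ell)=\{m\}$ and $\ell^*\le0$.
\end{lemma}

\begin{proof}
For $y\in R$ and $h\in X_y\cap\Omega_i$, define
\[
\ell_{y,i}(x):=\max\bigl\{h(0)-x,\ 1-|x-y|,\ h(n)-(n-x)\bigr\}.
\]
The three functions in this maximum have steps $\pm1$, have the same parity as $h$, and are at most $h$. Hence $\ell_{y,i}\in\Omega_i$. This path is positive only at $y$. Its zeros are $y-1$ and $y+1$, together with $0$ if $t_i=1$. So $\ell_{y,i}^*\le0$ whenever $t_i\ge2$ or $y=1$, and the second assertion follows from the first.

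Suppose that the first assertion fails. Then $m>1$, and $X_m$ meets only those $\Omega_i$ with $t_i=1$. In particular $1\in R$ and $m\ge3$. Every $h\in X_m\setminus X_1$ has $h(0)=0$ and has a zero after $m$, so $h^*\in X_1\setminus X_m$. For an index $i$ with $t_i=1$, the path $\ell_{1,i}$ also lies in $X_1\setminus X_m$. It is not one of these reflections, since it has no zero after $m$. Thus $c(X_1)>c(X_m)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:equality}
If $P$ is linked and $c(P)=\Lambda$, then $P=X_m$ for some optimal $m$.
\end{proposition}

\begin{proof}
Take $Q$ from Proposition~\ref{prop:reduce} and $m$ from Lemma~\ref{lem:reflect}. Then $c(Q)\le c(X_m)\le\Lambda$, while $\E\,c(Q)=\Lambda$. So with probability one, $m$ is optimal and reflection is a bijection from $Q\setminus X_m$ to $X_m\setminus Q$.

Let $\ell$ be the path from Lemma~\ref{lem:lowest}. Since $\ell^*\le0$ and $Q$ is linked, we have $\ell^*\notin Q$, and therefore $\ell\in Q$. Lemma~\ref{lem:common} now gives $Q\subseteq X_m$, and hence $Q=X_m$.

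Suppose that two different values $m$ and $m'$ occur with positive probability. By Proposition~\ref{prop:reduce}, $P$ then contains paths $g$ and $h$ with $\sigma(g)=\{m\}$ and $\sigma(h)=\{m'\}$. A path that reaches height $2$ takes the value $1$ at least twice. So $g$ and $h$ are at most $1$, and they equal $1$ only at $m$ and $m'$, respectively. This is impossible in a linked set.

Hence $m$ is almost surely constant. By Proposition~\ref{prop:reduce} again, $P$ meets no cell outside $X_m$, and so $P=X_m$.
\end{proof}

It remains to undo the shifts.

\begin{lemma}\label{lem:unshift}
Let $\A_1,\dots,\A_q$ be compatible. Suppose that $S_{uv}(\A_i)=\K_M(k_i,t_i)$ for all $i$, where $m=|M|$ is optimal. Then there is an $m$-set $N$ with $\A_i=\K_N(k_i,t_i)$ for all $i$.
\end{lemma}

\begin{proof}
Write $A'$ for the image of a set $A$ under the transposition of $u$ and $v$. The families $\A_i$ and $\K_M(k_i,t_i)$ contain equally many members of each orbit $\{A,A'\}$. If $M'=M$, they are therefore equal. Otherwise we may name the two points so that $u\in M$ and $v\notin M$.

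Call $(i,A)$ a \emph{boundary pair} if $|A|=k_i$, $u\in A$, $v\notin A$, and $|A\cap M|=(m+t_i)/2$. For a boundary pair, $\A_i$ contains exactly one of $A$ and $A'$. On all other orbits it agrees with both $\K_M(k_i,t_i)$ and $\K_{M'}(k_i,t_i)$. So it suffices to show that the choice between $A$ and $A'$ is the same for all boundary pairs.

A boundary pair with index $i$ is specified by the two sets
\[
M\setminus A\subseteq M\setminus\{u\}
\qquad\text{and}\qquad
A\setminus M\subseteq[n]\setminus(M\cup\{v\}).
\]
Their sizes are $r_i:=(m-t_i)/2$ and $s_i:=k_i-(m+t_i)/2$, and these satisfy
\begin{equation}\label{eq:kneser}
2r_i\le m-1,\qquad 2s_i<n-m-1.
\end{equation}
Join $(i,A)$ to $(j,B)$ if $M\setminus A$ is disjoint from $M\setminus B$ and $A\setminus M$ is disjoint from $B\setminus M$. In that case
\[
|A'\cap B|=|A\cap B'|=m-r_i-r_j-1=\frac{t_i+t_j}2-1,
\]
so adjacent pairs make the same choice.

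We show that this graph is connected. Let $i$ be the index from Lemma~\ref{lem:lowest}. Then $r_i,s_i\ge0$, and either $2r_i<m-1$ or $r_i=0$. The pairs with index $i$ induce a direct product of two Kneser graphs, each of which is either connected and nonbipartite or a single vertex with a loop. In each factor, any two vertices are joined by walks of all sufficiently large lengths, so the product is connected. By \eqref{eq:kneser}, every other boundary pair has a neighbor with index $i$.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:main}]
The stated families clearly attain $\Lambda$. Conversely, suppose that equality holds, and apply simultaneous shifts until all the families are shifted. By Proposition~\ref{prop:equality}, the resulting families are $\K_m(k_i,t_i)$ for an optimal $m$. Now apply Lemma~\ref{lem:unshift} to the shifts in reverse order.
\end{proof}

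\section{Proof of the weighted theorem}\label{sec:weighted}

In this section $1\le t\le k$ and $n>2k-t$. In any family we have $|A\cap B|\ge\max\{i_\F(A),i_\F(B)\}$. For maximal families this improves to an additive bound.

\begin{lemma}\label{lem:additive}
If $\F\subseteq\binom{[n]}{k}$ is a maximal $t$-intersecting family, then
\[
|A\cap B|\ge i_\F(A)+i_\F(B)-t\qquad(A,B\in\F).
\]
\end{lemma}

\begin{proof}
Put $a:=i_\F(A)-t$. Starting from $A$, replace points of $A\cap B$ by points outside $A\cup B$, one at a time. Stop after $a$ replacements, or earlier if no further one is possible. The resulting $k$-set $D$ satisfies
\[
|D\cap B|=\max\{|A\cap B|-a,\ 2k-n,\ 0\}.
\]
It meets every member of $\F$ in at least $i_\F(A)-a=t$ points, so $D\in\F$ by maximality. Hence $|D\cap B|\ge i_\F(B)\ge t>\max\{2k-n,0\}$. It follows that $|A\cap B|-a\ge i_\F(B)$.
\end{proof}

\begin{lemma}\label{lem:values}
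Let $0\le r\le k-t$ and $M=[t+2r]$. Then $\K:=\K_M(k,t)$ is a maximal $t$-intersecting family, and $i_\K(A)=|A\cap M|-r$ for all $A\in\K$.
\end{lemma}

\begin{proof}
Let $A$ be any $k$-set, and write $|A\cap M|=t+r+a$. Every member of $\K$ meets $A$ in at least $t+a$ points.

If $a\ge-t$, choose $B\in\K$ with $|B\cap M|=t+r$ and $M\setminus A\subseteq B$, and with as few points of $A\setminus M$ as possible. Then
\[
|A\cap B|=t+a+\max\{0,\,2k-t-n-a\}=\max\{t+a,\,2k-n\}.
\]
This equals $t+a$ when $a\ge0$, and it is less than $t$ when $a<0$.

If $a<-t$, then $|M\setminus A|>t+r$, so some $B\in\K$ has $|A\cap B|=\max\{0,2k-n\}<t$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $\F$ be a maximal $t$-intersecting family, and put $\G_s:=\{A\in\F:i_\F(A)\ge s\}$. By Lemma~\ref{lem:additive}, the families $\G_{t+a}$ and $\G_{t+b}$ are cross-$(t+a+b)$-intersecting for $a,b\ge0$. In particular, $\G_{t+a}$ is empty when $t+2a>k$. The remaining families $\G_{t+a}$ are compatible with thresholds $t+2a$, and these thresholds satisfy \eqref{eq:param}.

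Let $c_0:=w(t)$, and let $c_a:=w(t+a)-w(t+a-1)$ for $a\ge1$. With $a$ ranging over $0\le a\le(k-t)/2$, Theorem~\ref{thm:main} gives
\[
\Phi_w(\F)=\sum_ac_a|\G_{t+a}|\le\max_{m\in R}\sum_ac_a|\K_m(k,t+2a)|.
\]
The last sum vanishes unless $m=t+2r$ with $0\le r\le k-t$. For such $m$, Lemma~\ref{lem:values} shows that it equals $\Phi_w(\K_{t+2r}(k,t))$. The same lemma gives the explicit formula and shows that the bound is attained by a maximal family.

For the last assertion, apply the equality statement of Theorem~\ref{thm:main} to the indices with $c_a>0$. These include $a=0$, and $\G_t=\F$.
\end{proof}

\section{Counterexamples and sharpness}\label{sec:sharpness}

The cross-thresholds in Theorem~\ref{thm:main} cannot in general be lowered. Let $k\ge3$ and $n>2k$, and consider the stars $\K_1(k,1)$ and $\K_3(k,3)$. They are cross-$1$-intersecting, where compatibility asks for $2$. By the uniqueness part of the Erd\H{o}s--Ko--Rado theorem, \eqref{eq:mixture} for the first family forces $p_1=1$. It then fails for the second family, since $\K_1(k,3)=\varnothing$.

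The condition $n>2k_i-t_i$ cannot be omitted either. Let $n=5$ and $t_1=t_2=1$. The four pairs containing $1$ and the five $4$-sets form compatible families, with total size $9$. For $m=1,3,5$, the Frankl families have total sizes $8$, $8$, and $5$.

The sequence $\Phi_w(\K_{t+2r}(k,t))$ need not be unimodal in $r$. Fix $k\ge t+4$, and take
\[
w(t)=w(t+1)=\binom{n-t}{k-t}^{-1},
\qquad
w(s)=\binom{n-t-4}{k-t-4}^{-1}\quad(s\ge t+2).
\]
The value at $r=0$ is $1$, the value at $r=1$ tends to $0$ as $n\to\infty$, and the value at $r=2$ exceeds $1$.

We do not know whether the parity condition in \eqref{eq:param} is necessary. We have also not determined the maximum of $\Phi_w$ over arbitrary families. For any $\F\subseteq\binom{[n]}{k}$ with $n\ge2k$, the layers $\G_s$ with $s\ge1$ of one parity are compatible with thresholds $s$, so \eqref{eq:mixture} bounds them simultaneously. We expect that more is true.

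\begin{conjecture}
Let $n\ge2k$ and $0\le w(0)\le\dots\le w(k)$. Then the maximum of $\Phi_w(\F)$ over all $\F\subseteq\binom{[n]}{k}$ is attained by $\binom{[n]}{k}$ or by a Frankl family $\K_{t+2r}(k,t)$ with $t\ge1$.
\end{conjecture}

By Theorem~\ref{thm:weighted}, it would suffice to show that some extremal family is either $\binom{[n]}{k}$ or maximal $t$-intersecting for some $t\ge1$.

\section{Hilton-type consequences}\label{sec:hilton}

We combine Theorem~\ref{thm:main} with an average over random copies of an extremal system. This averaging idea goes back to Albertson and Collins~\cite{AC}, and Wang and Zhang~\cite{WZ} applied it to cross-intersecting families.

\begin{proof}[Proof of Theorem~\ref{thm:hilton}]
Let $\A_i$ consist of the sets that lie in $\F_{i,j}$ for at least two values of $j$, and let $\B_i$ consist of those that do so for exactly one value. Then
\[
\sum_{i=1}^q\sum_{j=1}^{c_i}|\F_{i,j}|\le\sum_{i=1}^q\bigl(c_i|\A_i|+|\B_i|\bigr).
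\]
If $A\in\A_i$ and $B\in\A_{i'}\cup\B_{i'}$, then $A$ and $B$ can be found in families with different index pairs. Hence $|A\cap B|\ge(t_i+t_{i'})/2$. It follows that for every $m$-set $M$, the families
\[
\A_i\cup\bigl(\B_i\cap\K_M(k_i,t_i)\bigr)\qquad(1\le i\le q)
\]
are compatible. Apply \eqref{eq:main} to them and average over all $m$-sets $M$. This gives
\[
\Lambda\ge\sum_{i=1}^q\left(c_i|\A_i|+\frac{c_i\,|\K_m(k_i,t_i)|}{\binom{n}{k_i}}\,|\B_i|\right)
\ge\frac1\gamma\sum_{i=1}^q\bigl(c_i|\A_i|+|\B_i|\bigr),
\]
which proves the theorem.
\end{proof}

\section{Use of automated tools}
This paper was written by an AI model. None of the proofs relies on machine computation.

\end{document}
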